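\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Vector areas and polar projection bodies of symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that parallelepipeds minimize $|K|^{n-1}|\Pi^\circ K|$ among symmetric convex bodies in $\R^n$, where $\Pi^\circ K$ is the polar projection body. We do not prove this conjecture, but we reduce it in every dimension to a finite-dimensional problem: each minimizer is a polytope with at most $2n^2$ facets, and with at most $14$ facets if $n=3$. We also prove the conjecture, with a stability estimate, for bodies that fill at least a proportion $1-\eta$ of a circumscribed parallelepiped, where $\eta>0$ does not depend on the dimension.
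\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$, and a convex body $K\subset\R^n$ is called \emph{symmetric} when $K=-K$. Its volume, support function and polar body are denoted by $|K|$, $h_K$ and $K^\circ$. We write $n_K$ for its outer unit normal and $H$ for the $(n-1)$-dimensional Hausdorff measure. Background may be found in \cite{Ga,Sc}. The \emph{projection body} $\Pi K$ is given by
\[
h_{\Pi K}(x)=\frac12\int_{\partial K}|\langle x,n_K\rangle|\,dH .
\]
For a unit vector $x$ this is the $(n-1)$-dimensional volume of the projection of $K$ onto $x^\perp$. Let $\Pi^\circ K$ be the polar of $\Pi K$, and put
\[
\Rr(K)=\frac{n!}{2^n}\,|K|^{n-1}|\Pi^\circ K| .
\]
This quantity is continuous and affinely invariant, and it equals $1$ for parallelepipeds. By compactness it has a minimum $\rho_n$ over symmetric convex bodies, and we call a symmetric body that attains $\rho_n$ a \emph{minimizer}.

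Petty \cite{Pe} showed that ellipsoids maximize $\Rr$. Zhang \cite{Zh} showed that simplices minimize it among all convex bodies. The symmetric counterpart of Zhang's theorem is the conjecture
\begin{equation}\label{eq:conj}
\Rr(K)\ge1\quad\text{for every symmetric convex body }K\subset\R^n,
\end{equation}
see Makai and Martini \cite{MM}. For $n=2$ it is the planar Mahler inequality. Ball's reverse isoperimetric inequality \cite{Ba}, with Cauchy's formula and Jensen's inequality, gives $\rho_3\ge0.93$ and $\rho_n^{1/n}\ge\frac{\pi}{2\sqrt e}-o(1)$.

Reisner's case of Mahler's conjecture \cite{Re} gives $\Rr(K)\ge2^n|K|^{n-1}/|\Pi K|$. By a theorem of Saroglou \cite{Sa}, this implies \eqref{eq:conj} for zonoids in $\R^3$. It does not do so for the octahedron, for which $|\Pi K|=9|K|^2$. Since $\Pi K$ is always a zonoid, the recent progress on Mahler's conjecture \cite{IS,CLXX,OA} does not improve this estimate. To our knowledge \eqref{eq:conj} is open for every $n\ge3$.

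We fall short of proving \eqref{eq:conj}, even for $n=3$. Our first result reduces it to polytopes with few facets.

\begin{thm}\label{thm:main}
Every minimizer in $\R^n$ is a polytope with at most $2n^2$ facets. Every minimizer in $\R^3$ has at most $14$ facets.
\end{thm}

Our second result establishes \eqref{eq:conj} near parallelepipeds. Closeness is measured by volume only, and uniformly in the dimension.

\begin{thm}\label{thm:stability}
There is an absolute constant $\eta>0$ with the following property. Let $K\subset\R^n$ be a symmetric convex body, and let $P$ be a symmetric parallelepiped of least volume containing $K$. If $|K|\ge(1-\eta)|P|$, then
\[
\Rr(K)\ge\big(|P|/|K|\big)^{1/2}.
\]
\end{thm}

A related construction appears in the proof of the three-dimensional symmetric Mahler inequality by Fradelizi, Hubard, Meyer, Rold\'an-Pensado and Zvavitch \cite{FHMRZ}, which follows Meyer \cite{Me} and Iriyeh and Shibata \cite{IS}. There the boundary of $K$ is cut into balanced pieces, and the vector area of each piece yields a point of $K^\circ$. The points of $K^\circ$ that we use are infinitesimal analogues of these. We do not use the topological equipartition theorem of \cite{FHMRZ}; the balancing condition that we need follows from minimality.

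Second variations were applied to minimizers of the volume product in \cite{RSW,Kl}. The dimension count in our proof is Grothendieck's argument \cite{Gr} for spaces of functions whose supremum is controlled by their $L_2$ norm. Theorem \ref{thm:stability} is an analogue of the local minimality of the cube for the volume product \cite{NPRZ}.

In Section \ref{sec:relax} we separate the body from its vector areas. Section \ref{sec:polytope} contains the key inequality and the first half of Theorem \ref{thm:main}. The second half is proved in Section \ref{sec:three}, and Theorem \ref{thm:stability} in Section \ref{sec:stability}.

\section{A relaxed problem}\label{sec:relax}

Let $K$ be a symmetric convex body. A Borel set $A\subset\partial K$ has a vector area $V(A)=\int_An_K\,dH$, and the cone $\C(A)$ over $A$ with apex $0$ has volume $\frac1n\int_A\langle z,n_K(z)\rangle\,dH(z)$. Proposition 1 of \cite{FHMRZ} states that $V(A)/(n|\C(A)|)\in K^\circ$ whenever $|\C(A)|>0$. The infinitesimal version of this point is
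\[
\frac{n_K(z)}{\langle z,n_K(z)\rangle}\in\partial K^\circ ,
\]
which is defined for almost every $z\in\partial K$. Let $\mu_K$ be the image of the measure $A\mapsto n|\C(A)|/|K|$ under this map. It is an even measure of mass $n$, and $h_K=1$ on its support.

Call a finite even measure $\mu$ on $\R^n\setminus\{0\}$ \emph{admissible} if its support is compact and spans $\R^n$. For such a measure define
\[
N_\mu(x)=\int|\langle u,x\rangle|\,d\mu(u),\qquad I(\mu)=\int_{\R^n}e^{-N_\mu(x)}dx=n!\,|\{N_\mu\le1\}| .
\]
The definitions give
\begin{equation}\label{eq:NK}
N_{\mu_K}=\frac{2h_{\Pi K}}{|K|}\qquad\text{and}\qquad I(\mu_K)=|K|\,\Rr(K).
\end{equation}
The following lemma allows us to vary the body and the measure independently.

\begin{lemma}\label{lm:relax}
For every symmetric convex body $M\subset\R^n$ and every admissible $\mu$,
\[
I(\mu)\Big(\frac1n\int h_M\,d\mu\Big)^n\ge\rho_n|M| .
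\]
\end{lemma}

\begin{proof}
Let $S$ be the image of $\|u\|_2\,d\mu(u)$ under $u\mapsto u/\|u\|_2$. It is even and is not concentrated on a great subsphere. By Minkowski's existence theorem, $S$ is the surface area measure of a symmetric convex body $L$. Then $N_\mu=2h_{\Pi L}$, so that $I(\mu)=\Rr(L)/|L|^{n-1}$. Minkowski's first inequality gives
\[
\Big(\frac1n\int h_M\,d\mu\Big)^n=\Big(\frac1n\int h_M\,dS\Big)^n\ge|L|^{n-1}|M| .
\]
Multiply the two relations and use $\Rr(L)\ge\rho_n$.
\end{proof}

We shall need two elementary facts. First, let $N$ be a norm and let $Y$ have density proportional to $e^{-N}$. Polar coordinates show that, for every continuous positively $1$-homogeneous function $f$,
\begin{equation}\label{eq:radial}
\E N(Y)=n,\qquad \E\big[N(Y)f(Y)\big]=(n+1)\,\E f(Y).
\end{equation}
Second, let $Z$ be a real random variable with an even log-concave density $\varphi$. Then
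\begin{equation}\label{eq:logconcave}
\max\varphi\le\frac1{2\,\E|Z|},\qquad\max\varphi\le\frac1{\sqrt{2\,\E Z^2}} .
\end{equation}
Indeed, on $(0,\infty)$ the density $\varphi(0)e^{-2\varphi(0)|s|}$ lies first below $\varphi$ and then above it, so its absolute moments are at least those of $Z$.

\section{Minimizers are polytopes}\label{sec:polytope}

In this section and the next, $K$ is a minimizer, $\mu=\mu_K$, $N=N_\mu$, and $Y$ is a random vector with density $e^{-N}/I(\mu)$. To a bounded even Borel function $\gamma$ we attach
\[
G_\gamma(x)=\int\gamma(u)|\langle u,x\rangle|\,d\mu(u),
\]
and we let $\mathcal G$ be the vector space of all $G_\gamma$ with $\int\gamma\,d\mu=0$. We equip $\mathcal G$ with the norm $(\E G(Y)^2)^{1/2}$.

The first part of the next proposition is the balancing condition. The second part is the key inequality.

\begin{proposition}\label{pr:key}
One has $\E|\langle u,Y\rangle|=1$ for every $u\in\supp\mu$. Moreover, let $\xi\in\R^n$ and $q\in\R$, and let $K_t$, for small $t\ge0$, be symmetric convex bodies such that
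\begin{equation}\label{eq:family}
h_{K_t}(u)\le1+t|\langle u,\xi\rangle|\ \text{ on }\supp\mu,\qquad \frac{|K_t|}{|K|}=1+tN(\xi)+\frac{t^2}2q+o(t^2).
\end{equation}
Then every orthonormal family $G_1,\dots,G_k$ in $\mathcal G$ satisfies
\begin{equation}\label{eq:key}
\sum_{j=1}^kG_j(\xi)^2\le\frac{n-1}n\,N(\xi)^2-q .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\gamma$ and write $G=G_\gamma$. For small $|s|$ the measure $\mu_s=(1-s\gamma)\mu$ is admissible, and $N_{\mu_s}=N-sG$. Hence $I(\mu_s)=I(\mu)\,\E e^{sG(Y)}$. This is smooth near $s=0$, because $|G|\le\|\gamma\|_\infty N$. Since $I(\mu)=\rho_n|K|$, Lemma \ref{lm:relax} says that for every symmetric convex body $M$,
\begin{equation}\label{eq:var}
\log\E e^{sG(Y)}+n\log\Big(\frac1n\int h_M\,d\mu_s\Big)\ge\log\frac{|M|}{|K|} .
\end{equation}

Take $M=K$. There is equality at $s=0$, so the derivative at $s=0$ vanishes:
\[
\E G(Y)=\int\gamma\,d\mu .
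\]
As $\gamma$ is arbitrary, $\E|\langle u,Y\rangle|=1$ for $\mu$-almost every $u$. By continuity this holds on all of $\supp\mu$.

Now suppose that $\int\gamma\,d\mu=0$, so that $\E G(Y)=0$, and take $M=K_t$. The measure $\mu_s$ is positive, hence
\[
\int h_{K_t}\,d\mu_s\le\int\big(1+t|\langle u,\xi\rangle|\big)(1-s\gamma(u))\,d\mu(u)=n+tN(\xi)-stG(\xi).
\]
Expanding \eqref{eq:var} to second order gives
\[
\frac{s^2}2\E G(Y)^2+tN(\xi)-stG(\xi)-\frac{t^2}{2n}N(\xi)^2\ \ge\ tN(\xi)+\frac{t^2}2\big(q-N(\xi)^2\big)+o(s^2+t^2).
\]
The linear terms cancel. Put $s=t$, divide by $t^2/2$, and let $t\to0$. We find that
\[
2G(\xi)-\E G(Y)^2\le\frac{n-1}n\,N(\xi)^2-q\qquad\text{for every }G\in\mathcal G .
\]
The choice $G=\sum_jG_j(\xi)G_j$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}]
For $\xi\in\R^n$ let $K_t=K+t[-\xi,\xi]$. Then $h_{K_t}(u)=1+t|\langle u,\xi\rangle|$ on $\supp\mu$, and by \eqref{eq:NK},
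\[
|K_t|=|K|+2t\,h_{\Pi K}(\xi)=|K|\big(1+tN(\xi)\big).
\]
So \eqref{eq:family} holds with $q=0$, for every $\xi$. Set $\xi=Y$ in \eqref{eq:key} and take expectations. By \eqref{eq:radial}, $\E N(Y)^2=n(n+1)$, and therefore $k\le n^2-1$. Thus
\[
\dim\mathcal G\le n^2-1 .
\]

The cosine transform is injective on even signed measures on the sphere \cite{Sc}, and $u\mapsto u/\|u\|_2$ is injective on $\partial K^\circ$. Hence $G_\gamma=0$ only if $\gamma=0$ $\mu$-almost everywhere. If there are $m$ disjoint symmetric Borel sets of positive $\mu$-measure, it follows that $\dim\mathcal G\ge m-1$.

Consequently $\mu$ is supported on at most $n^2$ pairs of opposite points. The same is then true of the surface area measure of $K$, so $K$ is a polytope with at most $2n^2$ facets.
\end{proof}

\begin{remark}
For polytopes with a bounded number of facets, $\Rr$ is a semialgebraic function of the facet equations. By the Tarski--Seidenberg theorem, $\rho_n$ is therefore an algebraic number, and \eqref{eq:conj} is decidable in each fixed dimension.
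\end{remark}

\section{Minimizers in dimension 3}\label{sec:three}

Knowing that $K$ is a polytope, we can replace $K+t[-\xi,\xi]$ by a larger body, which makes $q$ positive. Let $n=3$, and let $\pm u_1,\dots,\pm u_m$ be the vertices of $K^\circ$. They form the support of $\mu$, and $\dim\mathcal G=m-1$. For $a$ near $\mathbf 1=(1,\dots,1)\in\R^m$ put
\[
K(a)=\{x;\ |\langle u_i,x\rangle|\le a_i,\ 1\le i\le m\},\qquad v(a)=\frac{|K(a)|}{|K|}.
\]
The first derivatives of $v$ are multiples of the areas of the facets, and its second derivatives are linear combinations of the lengths of the edges. Each edge of $K$ lies in exactly two facets, so these lengths are continuous and $v$ is of class $C^2$ near $\mathbf 1$. The formula for the first derivatives gives
\begin{equation}\label{eq:proj}
\sum_{j=1}^m\partial_jv(a)\,|\langle u_j,\xi\rangle|=\frac{2h_{\Pi K(a)}(\xi)}{|K|}.
\end{equation}
Let $\Phi_i(\xi)$ be the derivative of \eqref{eq:proj} with respect to $a_i$ at $a=\mathbf 1$. The bodies $K_t=K(a)$ with $a_i=1+t|\langle u_i,\xi\rangle|$ satisfy \eqref{eq:family} with
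\[
q=q(\xi)=\sum_{i=1}^m\Phi_i(\xi)\,|\langle u_i,\xi\rangle| .
\]
As in Section \ref{sec:polytope}, we set $\xi=Y$ in \eqref{eq:key} and take expectations, which yields
\begin{equation}\label{eq:trace}
m-1\le8-\E q(Y).
\end{equation}
The function \eqref{eq:proj} is homogeneous of degree $2$ in $a$. Euler's identity therefore gives
\begin{equation}\label{eq:euler}
\sum_{i=1}^m\Phi_i(\xi)=2N(\xi).
\end{equation}
The next lemma shows that no pair of facets accounts for more than half of this sum.

\begin{lemma}\label{lm:share}
For every $i$ and every $\xi\in\R^3$ one has $0\le\Phi_i(\xi)\le N(\xi)$.
\end{lemma}

\begin{proof}
By continuity, evenness and homogeneity we may assume that $\langle u_i,\xi\rangle=1$. The ratio $\Phi_i(\xi)/N(\xi)$ is the derivative of $\log h_{\Pi K(a)}(\xi)$ with respect to $a_i$. It does not change when one invertible linear map is applied to both $K$ and $\xi$, so we may assume that $u_i=\xi=e_3$.

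Let $D(a)$ be the projection of $K(a)$ onto $e_3^\perp=\R^2$, and let $D=D(\mathbf 1)$. We must show that
\[
0\le\partial_i|D(a)|\le|D|\qquad\text{at }a=\mathbf 1 .
\]

Let $T\times\{1\}$ be the top facet of $K$. We label each edge of $T$ by its outer unit normal $\nu\in\R^2$, and write $\ell_\nu$ for its length. The other facet of $K$ through this edge is given by an inequality
\begin{equation}\label{eq:side}
\langle x',\nu\rangle\le h_T(\nu)+p_\nu(x_3-1),\qquad (x',x_3)\in K,
\end{equation}
for some $p_\nu\in\R$. Raise the top plane by $\varepsilon$. Up to $O(\varepsilon^2)$, the area of the top facet changes by $\varepsilon\sum_\nu\ell_\nu p_\nu$, and the projected area of the facet \eqref{eq:side} changes by $\varepsilon\ell_\nu|p_\nu|$. No other projected area changes to first order. The same happens at the bottom. The projected areas of all facets add up to $2|D(a)|$, hence
\begin{equation}\label{eq:deriv}
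\partial_i|D(a)|=2\sum_\nu\ell_\nu\,(p_\nu)_+\ge0\qquad\text{at }a=\mathbf 1 .
\end{equation}

Put $C=\conv(T\cup(-T))$, so that $C\subset D$. Applying \eqref{eq:side} to the bottom facet $(-T)\times\{-1\}$ gives $2p_\nu\le h_T(\nu)-h_{-T}(\nu)$. Hence
\[
2(p_\nu)_+\le h_C(\nu)-h_{-T}(\nu).
\]
Write $A(\cdot,\cdot)$ for the mixed area. Then \eqref{eq:deriv} is at most $2A(C,T)-2A(-T,T)$.

Recall that $A(L,M)=\frac12\int_0^{2\pi}(h_Lh_M-h_L'h_M')$. The Lipschitz functions $f=h_C-h_T$ and $g=h_C-h_{-T}$ satisfy $fg=0$, and therefore $f'g'=0$ almost everywhere. Thus
\[
|C|-A(C,T)-A(C,-T)+A(T,-T)=0 .
\]
Since $C$ is symmetric, $A(C,-T)=A(C,T)$. It follows that
\[
2A(C,T)-2A(-T,T)=|C|-A(T,-T)\le|D| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:main}]
Let $s(\xi)$ be the sum of the two smallest among the $m$ numbers $|\langle u_i,\xi\rangle|$. By \eqref{eq:euler} and Lemma \ref{lm:share}, $q(\xi)\ge N(\xi)s(\xi)$. So \eqref{eq:radial} gives $\E q(Y)\ge4\,\E s(Y)$.

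Let $J(r)$ be the number of indices $i$ with $|\langle u_i,Y\rangle|\le r$. Then
\[
s(Y)=\int_0^\infty(2-J(r))_+\,dr .
\]
Each $\langle u_i,Y\rangle$ has an even log-concave density, and $\E|\langle u_i,Y\rangle|=1$ by Proposition \ref{pr:key}. By \eqref{eq:logconcave} this density is at most $\frac12$, so $\E J(r)\le mr$. Also $\E(2-J(r))_+>0$ for every $r$, because $Y$ has a positive density. Therefore
\[
\E s(Y)>\int_0^{2/m}(2-mr)\,dr=\frac2m .
\]
Now \eqref{eq:trace} gives $m-1<8-\frac8m=\frac{8(m-1)}m$, that is, $m\le7$.
\end{proof}

\begin{remark}
For the cube $[-1,1]^3$ one has $q(\xi)=2\sum_{i<j}|\xi_i\xi_j|$ and $\E q(Y)=6$, so \eqref{eq:trace} is an equality. By Theorem \ref{thm:main}, what remains of \eqref{eq:conj} in $\R^3$ is the case of polytopes with $8$, $10$, $12$ or $14$ facets. The regular octahedron has $\Rr=10/9$.
\end{remark}

\section{Stability}\label{sec:stability}

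In this section $U$ is uniformly distributed on $[-1,1]^n$, and $L$ has independent coordinates with density $\frac12e^{-|s|}$. We set
\[
\|u\|_*=\E|\langle u,L\rangle| .
\]
We first show that a slab with $\|u\|_*\ge1$ can contain almost all of the cube only if it is close to a coordinate slab.

\begin{lemma}\label{lm:axis}
For every $\delta>0$ there is $\eta>0$, independent of $n$, with the following property. If $u\in\R^n$ satisfies $\|u\|_*\ge1$ and $\Pb(|\langle u,U\rangle|>1)\le\eta$, then $u$ is within Euclidean distance $\delta$ of one of the vectors $\pm e_i$.
\end{lemma}

\begin{proof}
Suppose not. Then there are vectors $u^k$, of varying dimensions, with
\[
\|u^k\|_*\ge1,\qquad \Pb(|\langle u^k,U\rangle|>1)\to0,
\]
and each at distance more than $\delta$ from all $\pm e_i$. We may assume that their coordinates are nonnegative and nonincreasing, and we extend them by zeros.

By \eqref{eq:logconcave}, $\Pb(|\langle u^k,U\rangle|\le1)\le\sqrt6/\|u^k\|_2$. So the norms $\|u^k\|_2$ are bounded. Passing to a subsequence, we have $u^k_j\to a_j$ for every $j$, and $\|u^k\|_2^2\to\sum_ja_j^2+\tau^2$ for some $\tau\ge0$. By Lindeberg's central limit theorem, with $\Gamma$ an independent standard Gaussian variable,
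\[
\langle u^k,U\rangle\to\sum_ja_jU_j+\frac{\tau}{\sqrt3}\,\Gamma,\qquad\langle u^k,L\rangle\to\sum_ja_jL_j+\sqrt2\,\tau\,\Gamma
\]
in distribution.

The first limit takes its values in $[-1,1]$, which forces $\tau=0$ and $\sum_ja_j\le1$. The second moments are bounded, so the second limit gives $\E|\sum_ja_jL_j|\ge1$. This is the equality case of the triangle inequality, and it requires $a=(1,0,0,\dots)$. Hence $\|u^k-e_1\|_2\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Put $\delta=10^{-4}$, and let $\eta\le\frac16$ be given by Lemma \ref{lm:axis}. After a linear map, $P=[-1,1]^n$. Write $\theta=|K|/2^n\ge1-\eta$ and $\mu=\mu_K$.

Every $u\in K^\circ$ satisfies $|u_i|\le1$ for all $i$. Otherwise, replacing the slab $|x_i|\le1$ by $|\langle u,x\rangle|\le1$ would give a smaller parallelepiped containing $K$. Every $u\in K^\circ$ also satisfies $\Pb(|\langle u,U\rangle|>1)\le1-\theta\le\eta$.

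By Jensen's inequality,
\[
I(\mu)=2^n\,\E e^{\|L\|_1-N_\mu(L)}\ge2^n\exp\Big(n-\int\|u\|_*\,d\mu(u)\Big).
\]
Since $\mu$ has mass $n$, it follows from \eqref{eq:NK} that
\begin{equation}\label{eq:jensen}
\log\Rr(K)\ge\log\frac1\theta-\int\big(\|u\|_*-1\big)\,d\mu(u).
\end{equation}
It remains to bound this integral by $\frac12\log\frac1\theta$.

\medskip
{\bf Step 1.} We estimate the integral by the tilts of the nearly coordinate facets.

Let $B_i$ be the set of $u\in K^\circ$ with $\|u\|_*\ge1$ that lie within distance $\delta$ of $\pm e_i$. It is compact and contains $e_i$. By Lemma \ref{lm:axis}, the integrand in \eqref{eq:jensen} is negative outside $\bigcup_iB_i$.

For $u\in B_i$ put $t=|u_i|\in[\frac12,1]$, $w=u-u_ie_i$ and $\sigma=\|w\|_2\le\delta$. For real $z$,
\[
\E|tL_i+z|=|z|+te^{-|z|/t}\le t+\frac{z^2}{2t}.
\]
Since $\E\langle w,L\rangle^2=2\sigma^2$, this gives $1\le\|u\|_*\le t+2\sigma^2$. Hence
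\begin{equation}\label{eq:tilt}
\|u\|_*-1\le2\sigma^2\qquad\text{and}\qquad1-t\le2\sigma^2 .
\end{equation}
Let $\sigma_i$ be the maximum of $\sigma$ on $B_i$. The projection of $K$ onto $e_i^\perp$ has volume at most $2^{n-1}$, so by \eqref{eq:NK},
\[
\mu(B_i)\le2N_\mu(e_i)=\frac{4h_{\Pi K}(e_i)}{|K|}\le\frac2\theta\le4 .
\]
Therefore
\begin{equation}\label{eq:step1}
\int\big(\|u\|_*-1\big)\,d\mu(u)\le8\sum_i\sigma_i^2\le8\delta\sum_i\sigma_i .
\end{equation}

\medskip
{\bf Step 2.} We show that each tilt costs volume to first order.

Let $X$ be uniformly distributed on $K$. The density of $X_i$ with respect to the law of $U_i$ is the even function
\[
g_i(s)=\theta^{-1}\,\Pb(U\in K\mid U_i=s).
\]
The relative entropy of $X$ with respect to $U$ is $\log\frac1\theta$. The coordinates of $U$ are independent, so this is at least the sum of the relative entropies of the coordinates. With $\psi(r)=r\log r-r+1\ge0$, this reads
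\begin{equation}\label{eq:entropy}
\log\frac1\theta\ge\sum_i\E\,\psi\big(g_i(U_i)\big).
\end{equation}

Suppose that $\sigma_i>0$, and choose $u\in B_i$ with $\sigma=\sigma_i$ and $u_i=t>0$. Let $1-\frac\sigma{20}\le s\le1$. If $U\in K$ and $U_i=s$, then by \eqref{eq:tilt},
\[
\langle w,U\rangle\le1-ts\le(1-t)+(1-s)\le2\sigma^2+\frac\sigma{20}\le\frac\sigma{10}.
\]
The variable $\langle w,U\rangle$ is symmetric and independent of $U_i$. By \eqref{eq:logconcave} its density is at most $\frac5{4\sigma}$. Hence
\[
g_i(s)\le\frac65\Big(\frac12+\frac18\Big)=\frac34 .
\]
So $g_i(U_i)\le\frac34$ with probability at least $\sigma_i/20$. The function $\psi$ decreases on $[0,1]$, and $\psi(\frac34)>\frac1{30}$. Thus \eqref{eq:entropy} yields
\[
\sum_i\sigma_i\le600\log\frac1\theta .
\]

Together with \eqref{eq:step1}, this bounds the integral in \eqref{eq:jensen} by $4800\,\delta\log\frac1\theta\le\frac12\log\frac1\theta$. We conclude that $\Rr(K)\ge\theta^{-1/2}$.
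\end{proof}

\begin{remark}
With a smaller $\delta$, the same proof gives any exponent less than $1$ in place of $\frac12$, with $\eta$ depending only on the exponent. Theorem \ref{thm:stability} also shows that parallelepipeds are strict local minimizers of $\Rr$ for the Banach--Mazur distance, in every dimension.
\end{remark}

\begin{thebibliography}{FHMRZ}

\bibitem[Ba]{Ba} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. (2) 44 (1991), 351--359.

\bibitem[CLXX]{CLXX} S. Chen, Y. Li, D. Xi and Z.-F. Xu, \emph{The Mahler conjecture in three dimensions}, arXiv:2605.09334.

\bibitem[FHMRZ]{FHMRZ} M. Fradelizi, A. Hubard, M. Meyer, E. Rold\'an-Pensado and A. Zvavitch, \emph{Equipartitions and Mahler volumes of symmetric convex bodies}, Amer. J. Math. 144 (2022); arXiv:1904.10765.

\bibitem[Ga]{Ga} R. J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

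\bibitem[Gr]{Gr} A. Grothendieck, \emph{Sur certains sous-espaces vectoriels de $L^p$}, Canad. J. Math. 6 (1954), 158--160.

\bibitem[IS]{IS} H. Iriyeh and M. Shibata, \emph{Symmetric Mahler's conjecture for the volume product in the 3-dimensional case}, Duke Math. J. 169 (2020), 1077--1134.

\bibitem[Kl]{Kl} B. Klartag, \emph{Isotropic constants and Mahler volumes}, Adv. Math. 330 (2018), 74--108.

\bibitem[MM]{MM} E. Makai, Jr. and H. Martini, \emph{The cross-section body, plane sections of convex bodies and approximation of convex bodies, I}, Geom. Dedicata 63 (1996), 267--296.

\bibitem[Me]{Me} M. Meyer, \emph{Une caract\'erisation volumique de certains espaces norm\'es de dimension finie}, Israel J. Math. 55 (1986), 317--326.

\bibitem[NPRZ]{NPRZ} F. Nazarov, F. Petrov, D. Ryabogin and A. Zvavitch, \emph{A remark on the Mahler conjecture: local minimality of the unit cube}, Duke Math. J. 154 (2010), 419--430.

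\bibitem[OA]{OA} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, September 2026.

\bibitem[Pe]{Pe} C. M. Petty, \emph{Isoperimetric problems}, Proc. Conf. on Convexity and Combinatorial Geometry, Univ. of Oklahoma, 1971, 26--41.

\bibitem[Re]{Re} S. Reisner, \emph{Zonoids with minimal volume-product}, Math. Z. 192 (1986), 339--346.

\bibitem[RSW]{RSW} S. Reisner, C. Sch\"utt and E. Werner, \emph{Mahler's conjecture and curvature}, Int. Math. Res. Not. (2012), 1--16.

\bibitem[Sa]{Sa} C. Saroglou, \emph{Volumes of projection bodies of some classes of convex bodies}, Mathematika 57 (2011), 329--353.

\bibitem[Sc]{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[Zh]{Zh} G. Zhang, \emph{Restricted chord projection and affine inequalities}, Geom. Dedicata 39 (1991), 213--222.

\end{thebibliography}

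\end{document}
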